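\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,dsfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bbe}{{\boldsymbol{\beta}}}
\newcommand{\hth}{\widehat{\boldsymbol{\theta}}}
\newcommand{\hla}{\widehat{\boldsymbol{\lambda}}}

\begin{document}
\title[GOF Testing for Copulas: A Short Proof]{Goodness-of-Fit Testing for Copulas: A Short Proof of the Wiener Limit}
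\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a random sample from a multivariate distribution with parametric margins and a copula that, under the null hypothesis, lies in a parametric family. Can, Einmahl and Laeven built from such a sample a test process whose weak limit is a standard Wiener process. We give a short, self-contained proof of their theorem at full strength. Up to a uniformly negligible error, the test process is a normalized sum of i.i.d.\ terms, each of which has exactly the Wiener covariance. No stochastic integral, innovation theorem or Skorohod construction is needed. The same representation gives the limit under contiguous alternatives. There we find a boundary term that is missing from the original optimality theorem, and we remove it by slightly enlarging the index set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bX_1,\ldots,\bX_n$ be i.i.d.\ vectors in $\mathbb{R}^d$, $d\ge2$, whose distribution function (df) $F$ has continuous margins $F_1,\ldots,F_d$. Following \citet{sklar}, write
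\[
F(\bx)=C(F_1(x_1),\ldots,F_d(x_d)),\quad \bx\in\mathbb{R}^d,
\]
where $C$ is the \emph{copula} of $F$. The goodness-of-fit problem is to decide whether $C$ is a member of a given family $\{C_\bla:\bla\in\Lambda\}$. For most of the tests reviewed by \citet{genest}, the limiting null distribution varies with the family and with the parameter, and critical values are found by resampling.

For parametric margins, \citet{cel}, henceforth CEL, removed this dependence. They apply the martingale transform of \citet{khm81,khm93} to the normalized difference $\eta_n$ of two copula estimators. Their main theorem, Theorem 4.1, states that the resulting process $W_n$ converges weakly to a standard Wiener process on $[0,1]^d$. (All references to CEL are to the arXiv version.)

The only proof of this theorem that we know of is that of CEL, which follows the scheme of \citet{cekl} and has three stages. The first finds the weak limit $\eta$ of $\eta_n$. The second shows that a transform of $\eta$, defined by stochastic integrals, is a Wiener process. The third couples $\eta_n$ with $\eta$ by Skorohod's theorem and compares the two transforms through four auxiliary processes and repeated integration by parts.

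Our proof applies the transform to a single observation instead of to $\eta$. A reproducing property shows that the result has exactly the Wiener covariance and is orthogonal to the scores. One operator bound then reduces $W_n$ to a normalized sum of such terms, and the ordinary central limit theorem identifies the limit. The process $\eta$, the joint limit law of the estimators, the innovation theorem and the coupling all drop out, and every integral is taken against a finite signed measure. The only limit theorems used are the strong law, the central limit theorem, and the Glivenko--Cantelli and Donsker theorems for the multivariate empirical df.

The ingredients have precedents. Proposition \ref{p.lin} is the expansion behind Theorem 2.1 of CEL, and is of the type studied by \citet{durbin}. The view of the transform as an isometry acting on index functions is that of \citet{khm93} and \citet{kk}. Identity (\ref{e.self}) is a form of the self-reproducing property of Volterra kernels; see \citet{alili}. In regression, \citet{stz} also compare the transformed process with the transform of an estimator-free one. Inequality (\ref{e.kh}), which takes the place of integration by parts, is the Koksma--Hlawka inequality for general measures \citep{gotz,ad}. We include a proof, whose sampling step resembles one in \citet{le}. \citet{rwz} combine such a bound with the continuous mapping theorem for empirical copula processes. Our contribution is the short route through these ideas to the theorem of CEL, and a correction of their optimality result.

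Section \ref{s.lin} linearizes $\eta_n$, and Section \ref{s.one} treats the transform of one observation. The main theorem is stated in Section \ref{s.null}. Section \ref{s.alt}, on which the main theorem does not depend, deals with contiguous alternatives. The proofs are collected in Section \ref{s.proofs}.

\section{Linearizing the difference of two copula estimators}\label{s.lin}

Let $\Theta\subset\mathbb{R}^m$ and $\Lambda\subset\mathbb{R}^p$ be open. The margins are $F_j=F_{\bth_j}$, where $\{F_\bth:\bth\in\Theta\}$ is a family of dfs with left-continuous quantile functions $Q_\bth$. Until Section \ref{s.alt} the null hypothesis is in force, so $C=C_{\bla_0}$ for some $\bla_0\in\Lambda$. Given estimators $\hth_1,\ldots,\hth_d,\hla$ and the empirical df $F_n$ of the sample, put
\[
\widehat C(\bu)=F_n\big(Q_{\hth_1}(u_1),\ldots,Q_{\hth_d}(u_d)\big),
\qquad \eta_n=\sqrt n\,(\widehat C-C_{\hla}).
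\]

Let $C_n$ be the empirical df of the vectors $\bU_i=(F_1(X_{i1}),\ldots,F_d(X_{id}))^\tr$, and let $\alpha_n=\sqrt n(C_n-C)$. Donsker's theorem says that $\alpha_n$ converges weakly in $\ell^\infty([0,1]^d)$ to a process with continuous paths \citep{neuhaus,vw}. In particular, $\alpha_n$ is bounded in probability and asymptotically equicontinuous. Outer probabilities are understood where needed. We assume the following.

\medskip
\textbf{A1.} The errors $\hla-\bla_0$ and $\hth_j-\bth_j$, $j=1,\ldots,d$, are $O_P(n^{-1/2})$.

\medskip
\textbf{A2.} The function $(\bu,\bla)\mapsto C_\bla(\bu)$ is continuously differentiable on $(0,1)^d\times\Lambda$.

\medskip
\textbf{A3.} The gradient $\dot F_\bth(x)=\nabla_\bth F_\bth(x)$ is continuous on $\mathbb{R}\times\Theta$. On $(0,1)\times\Theta$, the function $Q_\bth(u)$ is locally bounded and $\bq_\bth(u):=\dot F_\bth(Q_\bth(u))$ is continuous.

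\medskip
Here A2 and A3 are as in CEL. Their A1 asks for joint weak convergence of $\alpha_n$ and the normalized errors, and so implies ours.

Let $\bK(\bu)$ be the column vector of length $1+dm+p$ that stacks
\[
C(\bu);\qquad \frac{\partial C(\bu)}{\partial u_j}\,\bq_{\bth_j}(u_j),\ \ j=1,\ldots,d;\qquad \nabla_\bla C_\bla(\bu)\big|_{\bla=\bla_0}.
\]
Let $\bZ_n$ stack, in the same order, $0$, the vectors $\sqrt n(\bth_j-\hth_j)$, and $\sqrt n(\bla_0-\hla)$.

\begin{prop}\label{p.lin}
Under A1--A3, uniformly on compact subsets of $(0,1)^d$,
\[
\eta_n=\alpha_n+\bZ_n^\tr\bK+o_P(1).
\]
\end{prop}

\section{Transforming a single observation}\label{s.one}

The transform is built from the copula density and the scores.

\medskip
\textbf{A4.} Each $C_\bla$ has a density $c_\bla$, and $(\bu,\bla)\mapsto c_\bla(\bu)$ is positive and continuously differentiable on $(0,1)^d\times\Lambda$.

\medskip
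Write $c=c_{\bla_0}$ and $\gamma=c^{-1/2}$. The score vector $\bk=\dd\bK/\dd C$ stacks
\[
1;\qquad \frac{1}{c(\bu)}\frac{\partial}{\partial u_j}\big[c(\bu)\bq_{\bth_j}(u_j)\big],\ \ j=1,\ldots,d;\qquad \nabla_\bla\log c_\bla(\bu)\big|_{\bla=\bla_0}.
\]
As in CEL, the existence of this density is part of the definition of the test process. Of its form we use only that $k_1=1$.

Fix $0<\delta<1/2$. Put $A=[\delta,1-\delta]^d$ and $B=[\delta/2,1-\delta/2]^d$, and define
\[
S(t)=[\delta,1-\delta/2]^{d-1}\times[t,1-\delta/2],\qquad
\bI(t)=\int_{S(t)}\bk\bk^\tr\,\dd C.
\]

\medskip
\textbf{A5.} At all parameter values, $\bI(t)$ exists and is invertible for $\delta\le t<1-\delta/2$.

\medskip
For $\bs\in A$, consider the kernel
\begin{equation}\label{e.r}
r(\bs,\bx)=\bk(\bs)^\tr\,\bI(s_d)^{-1}\,\bk(\bx)\,\mathds{1}\{\bx\in S(s_d)\}.
\end{equation}
Let $\kappa=(1-2\delta)^{-d/2}$. For $\bu\in[0,1]^d$, put $A_\bu=\prod_{j}[\delta,\delta+(1-2\delta)u_j]$ and
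\[
f_\bu=\kappa\gamma\,\mathds{1}_{A_\bu},\qquad
\phi_\bu(\bx)=f_\bu(\bx)-\int_A f_\bu(\bs)\,r(\bs,\bx)\,\dd C(\bs).
\]
The function $\phi_\bu$ vanishes outside $B$. The process $\bu\mapsto\phi_\bu(\bU_1)$ is the transform of one observation.

\begin{prop}\label{p.one}
Suppose that A4--A5 hold and $\bk$ is bounded on $B$. Then, for all $\bu,\bv\in[0,1]^d$,
\[
\int\phi_\bu\,\bk\,\dd C=\mathbf{0},\qquad
\int\phi_\bu\phi_\bv\,\dd C=\prod_{j=1}^d(u_j\wedge v_j).
\]
\end{prop}

\begin{rem}
Because $k_1=1$, the first identity shows that $\phi_\bu(\bU_1)$ is centered. The second then says that it has the covariance of a standard Wiener process.
\end{rem}

\section{Goodness-of-fit testing: the limit under the null}\label{s.null}

A hat on $c$, $\gamma$, $\bk$ or $\bI$ means that all parameters, including that of the integrating copula, are replaced by their estimators. The test process of CEL is
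\begin{equation}\label{e.W}
W_n(\bu)=\kappa\bigg[\int_{A_\bu}\widehat\gamma\,\dd\eta_n
-\int_{A_\bu}\widehat\bk(\bs)^\tr\,\widehat\bI(s_d)^{-1}
\Big(\int_{S(s_d)}\widehat\bk\,\dd\eta_n\Big)\sqrt{\widehat c(\bs)}\,\dd\bs\bigg],
\end{equation}
for $\bu\in[0,1]^d$. Here and below we identify functions such as $\eta_n$ with their Lebesgue--Stieltjes measures.

Let $\bb$ be the upper corner of $B$. For a function $f$ on $B$, let $V(f)$ be its Hardy--Krause variation: the sum of its Vitali variations over the faces of $B$ of dimension $1,\ldots,d$ that contain $\bb$. The Vitali variation is the supremum, over finite grids, of the sum of the absolute mixed differences of $f$ over the cells.

\medskip
\textbf{A6.} For $f=\gamma$ and for each $f=k_i$, we have $V(f)<\infty$ and $V(\widehat f-f)=o_P(1)$.

\medskip
Assumption A6 of CEL, taken at $\delta/2$, is the same condition with a sum over all faces of $B$. Thus their assumptions imply ours, and the next result contains their Theorem 4.1.

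\begin{thm}\label{t.main}
Under A1--A6,
\begin{equation}\label{e.rep}
\sup_{\bu\in[0,1]^d}\Big|W_n(\bu)-\frac1{\sqrt n}\sum_{i=1}^n\phi_\bu(\bU_i)\Big|=o_P(1),
\end{equation}
and $W_n$ converges weakly to a standard Wiener process $W$, both in $\ell^\infty([0,1]^d)$ and in $D([0,1]^d)$.
\end{thm}

\begin{rem}
The sum in (\ref{e.rep}) involves no estimators. Any two choices of estimators that satisfy A1 and A6 therefore give test processes that differ by $o_P(1)$. For a fully specified copula, take $p=0$.
\end{rem}

\section{Goodness-of-fit testing: the limit under contiguous alternatives}\label{s.alt}

We keep the margins fixed and the notation $C=C_{\bla_0}$, but now the sample of size $n$ has copula $C_{(n)}$. The alternatives are those of CEL.

\medskip
\textbf{B0.} We have $(\dd C_{(n)}/\dd C)^{1/2}=1+h_n/(2\sqrt n)$, where the $h_n$ vanish outside $A$ and converge in $L^2(C)$ to some $h\ne0$ with $\int h\bk\,\dd C=\mathbf{0}$.

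\medskip
Write $\|h\|_2$ for the $L^2(C)$ norm. Formula (\ref{e.r}) makes sense for $\bs$ in the larger box $A'=[\delta,1-\delta/2]^{d-1}\times[\delta,1-\delta]$, and on this box we put
\[
\pi(\bs)=\int r(\bs,\bx)h(\bx)\,\dd C(\bx).
\]

\begin{thm}\label{t.alt}
Assume B0 and A1--A6, where A1 and A6 may be read under either the null or the alternatives. Under the alternatives, $W_n$ converges weakly in $D([0,1]^d)$ to $\widetilde W(\bu)=W(\bu)+\int\phi_\bu h\,\dd C$. The log-likelihood ratio of the law of $\widetilde W$ to that of $W$ is $N(\sigma^2/2,\sigma^2)$ under the former and $N(-\sigma^2/2,\sigma^2)$ under the latter, where
\begin{equation}\label{e.loss}
\sigma^2=\int_A(h-\pi)^2\,\dd C=\|h\|_2^2-\int_{A'\setminus A}\pi^2\,\dd C.
\end{equation}
The last integral can be strictly positive.
\end{thm}

\begin{rem}
The convergence statement is Theorem 5.2 of CEL. Their Theorem 5.3 asserts that $\sigma=\|h\|_2$, meaning that $W_n$ keeps all the information in the sample. By Theorem \ref{t.alt} this fails in general. The discrepancy arises in the last display of their proof, where an integral over $A'$ is rewritten as one over $A$.
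\end{rem}

\begin{rem}
A small change restores their conclusion. Let the boxes $A_\bu$ fill $A'$ instead of $A$, by using the factor $1-3\delta/2$ in the first $d-1$ coordinates, and let $\kappa^{-2}$ be the volume of $A'$. The proofs of Theorem \ref{t.main} and of (\ref{e.loss}) apply with $A'$ in place of $A$. Hence the modified process has the same null limit and satisfies $\sigma=\|h\|_2$, with no further assumption.
\end{rem}

\section{Proofs}\label{s.proofs}

\subsection*{Proof of Proposition \ref{p.lin}}
Let $\bu$ range over a compact subset of $(0,1)^d$; all $o_P$ terms are uniform in $\bu$. With probability tending to one, each $\hth_j$ lies in a fixed closed ball in $\Theta$ centered at $\bth_j$. Then $F_{\hth_j}$ is continuous, because $F_{\hth_j}-F_{\bth_j}$ is a line integral of $\dot F$.

Put $x_j=Q_{\hth_j}(u_j)$ and $v_j=F_{\bth_j}(x_j)$. Then $u_j=F_{\hth_j}(x_j)$, and $x_j$ stays in a fixed compact set by A3. The mean value theorem and the uniform continuity of $\dot F$ and $\bq$ on compact sets give
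\begin{equation}\label{e.v}
\begin{split}
v_j-u_j&=\big[\dot F_{\hth_j}(x_j)+o_P(1)\big]^\tr(\bth_j-\hth_j)\\
&=\bq_{\bth_j}(u_j)^\tr(\bth_j-\hth_j)+o_P(n^{-1/2}).
\end{split}
\end{equation}
Almost surely, no $U_{ij}$ equals one of the countably many levels at which $F_j$ is flat. Then $\widehat C(\bu)=C_n(\bv)$, so
\[
\eta_n(\bu)=\alpha_n(\bv)+\sqrt n\,\big[C_{\bla_0}(\bv)-C_{\hla}(\bu)\big].
\]
The first term is $\alpha_n(\bu)+o_P(1)$ by asymptotic equicontinuity. The second is $\bZ_n^\tr\bK(\bu)+o_P(1)$ by A2, the mean value theorem and (\ref{e.v}). \hfill$\Box$

\subsection*{Proof of Proposition \ref{p.one}}
For $\delta\le t\le1-\delta$ we have $\bI(t)\ge\bI(1-\delta)>0$ as quadratic forms. Hence $r$ is bounded, and Fubini's theorem applies below. By the definition of $\bI$, the kernel reproduces the scores:
\begin{equation}\label{e.repro}
\int r(\bs,\bx)\,\bk(\bx)\,\dd C(\bx)=\bk(\bs).
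\end{equation}
Integrating against $f_\bu(\bs)\,\dd C(\bs)$ gives the first assertion.

Now let $\bs,\bs'\in A$ with $s'_d<s_d$, so that $r(\bs,\bs')=0$. The set $S(s_d)$ contains $\bs$ and carries $r(\bs,\cdot)$. On this set $r(\bs',\cdot)$ is a linear combination of the scores, so (\ref{e.repro}) reproduces its value at $\bs$. Therefore
\begin{equation}\label{e.self}
\int r(\bs,\bx)\,r(\bs',\bx)\,\dd C(\bx)=r(\bs',\bs)+r(\bs,\bs').
\end{equation}
By symmetry this holds whenever $s_d\ne s'_d$, hence $C\times C$-almost everywhere on $A\times A$. Multiply out $\phi_\bu\phi_\bv$ and integrate. By (\ref{e.self}), the term with two kernels cancels the two terms with one kernel. What remains is
\[
\int f_\bu f_\bv\,\dd C=\kappa^2\operatorname{vol}(A_\bu\cap A_\bv)=\prod_{j=1}^d(u_j\wedge v_j).
\tag*{$\Box$}
\]

\subsection*{Proof of Theorem \ref{t.main}}
For a finite signed measure $\mu$, let $\|\mu\|=\sup_R|\mu(R)|$, where $R$ runs over the closed boxes in $B$. Put $\|f\|_V=|f(\bb)|+V(f)$.

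\smallskip
\emph{Step 1: summation by parts.} For every Borel function $f$ with $V(f)<\infty$ and every closed box $R\subset B$,
\begin{equation}\label{e.kh}
\Big|\int_R f\,\dd\mu\Big|\le\|f\|_V\,\|\mu\|.
\end{equation}
Suppose first that $\mu$ is carried by a finite grid of $B$. Let $D_j$ subtract from a function its value at the next grid point in direction $j$, subtracting nothing if there is no such point. Put $w=D_1\cdots D_df$. Telescoping gives $f(\bx)=\sum_{\bv\ge\bx}w(\bv)$ on the grid, so
\[
\int_Rf\,\dd\mu=\sum_\bv w(\bv)\,\mu\{\bx\in R:\bx\le\bv\}.
\]
Grouping the points $\bv$ by the set $\{j:v_j=b_j\}$ shows that $\sum_\bv|w(\bv)|\le\|f\|_V$. This proves (\ref{e.kh}) for such $\mu$. Point masses give $\sup_B|f|\le\|f\|_V$, so in particular $\bk$ is bounded on $B$.

For general $\mu$, replace its positive and negative parts on $B$ by empirical measures of the same total masses, based on $N$ independent draws from each. As $N\to\infty$, both sides of (\ref{e.kh}) converge to their values at $\mu$, by the strong law and the Glivenko--Cantelli theorem.

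\smallskip
\emph{Step 2: the operator bound.} Put $T\mu(\bu)=\int\phi_\bu\,\dd\mu$. By Fubini's theorem,
\[
T\mu(\bu)=\kappa\bigg[\int_{A_\bu}\gamma\,\dd\mu-\sum_i\int_{A_\bu}a_i(\bs)\Big(\int_{S(s_d)}k_i\,\dd\mu\Big)\dd\bs\bigg],
\]
where $\mathbf{a}(\bs)=\sqrt{c(\bs)}\,\bI(s_d)^{-1}\bk(\bs)$. Define $\widehat T$ by the same formula with hats. Then (\ref{e.W}) reads $W_n=\widehat T\eta_n$.

An invertible linear change of $\bk$ leaves $r$, and hence $T$, unchanged. The same holds for $\widehat\bk$ and $\widehat T$. Since $k_1=\widehat k_1=1$, we may therefore subtract constants and assume, within this step, that $k_i(\bb)=\widehat k_i(\bb)=0$ for $i\ge2$. Then A6 gives $\|\widehat k_i-k_i\|_V=o_P(1)$.

By A1 and A4, $\sup_B|\widehat c-c|=o_P(1)$, so A6 also gives $\|\widehat\gamma-\gamma\|_V=o_P(1)$. Moreover, $\widehat\bI(t)-\bI(t)=o_P(1)$ uniformly in $t$. Since $\bI(t)\ge\bI(1-\delta)>0$ for $t\le1-\delta$, each $a_i$ is bounded on $A$ and $\sup_A|\widehat a_i-a_i|=o_P(1)$. For the operator norms from $\|\cdot\|$ to the supremum norm, (\ref{e.kh}) now yields
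\begin{align*}
\kappa^{-1}\|T\|&\le\|\gamma\|_V+\sum_i\sup_A|a_i|\,\|k_i\|_V<\infty,\\
\kappa^{-1}\|\widehat T-T\|&\le\|\widehat\gamma-\gamma\|_V
+\sum_i\Big(\sup_A|\widehat a_i-a_i|\,\|k_i\|_V+\sup_A|\widehat a_i|\,\|\widehat k_i-k_i\|_V\Big)\\
&=o_P(1).
\end{align*}

\smallskip
\emph{Step 3: the limit.} The mass of a closed box is the limit of the increments over slightly larger boxes. So if $\mu$ is the measure of a function $G$, then
\begin{equation}\label{e.df}
\|\mu\|\le2^d\sup_{[\delta/4,1-\delta/4]^d}|G|.
\end{equation}
Proposition \ref{p.lin} thus gives $\|\eta_n-\alpha_n-\bZ_n^\tr\bK\|=o_P(1)$ and $\|\eta_n\|=O_P(1)$. Since $\dd K_i=k_i\,\dd C$, Proposition \ref{p.one} gives $TK_i=0$ for all $i$. By Step 2, uniformly on $[0,1]^d$,
\[
W_n=\widehat T\eta_n=T\eta_n+o_P(1)=T\alpha_n+o_P(1).
\]
As $TC=TK_1=0$, we have $T\alpha_n(\bu)=n^{-1/2}\sum_i\phi_\bu(\bU_i)$, and (\ref{e.rep}) is proved.

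By (\ref{e.df}), $T$ is a bounded linear map on the subspace of $\ell^\infty([0,1]^d)$ formed by the dfs of finite signed measures. It extends continuously to the closure of this subspace, which carries the limit of $\alpha_n$ by the portmanteau theorem. By the continuous mapping theorem, $T\alpha_n$ converges weakly in $\ell^\infty([0,1]^d)$ to a tight limit. By the central limit theorem and Proposition \ref{p.one}, this limit has the finite-dimensional distributions of $W$, and hence its law. So $W_n$ converges weakly to $W$ in $\ell^\infty([0,1]^d)$. Its paths lie in $D([0,1]^d)$, where the Skorohod topology is weaker than the uniform one, so it converges there too. \hfill$\Box$

\subsection*{Proof of Theorem \ref{t.alt}}
Condition B0 gives differentiability in quadratic mean with score $h$. By Lemma 3.10.11 of \citet{vw}, the log-likelihood ratio of the sample is therefore
\[
n^{-1/2}\sum_{i=1}^n h(\bU_i)-\tfrac12\|h\|_2^2+o_P(1)
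\]
under the null. The two sequences of laws are thus mutually contiguous, and A1 and A6 hold under both. Contiguity carries the asymptotic tightness of $W_n$ over to the alternatives. By (\ref{e.rep}) and Le Cam's third lemma, the finite-dimensional limits are shifted by
\[
\int\phi_\bu h\,\dd C=\kappa\int_{A_\bu}(h-\pi)\sqrt c\,\dd\bs.
\]
As a function of $\bu$, this shift has a Lebesgue density on $[0,1]^d$ with squared $L^2$ norm $\int_A(h-\pi)^2\,\dd C$. The Cameron--Martin formula gives the stated normal laws, with this value of $\sigma^2$.

The second equality in (\ref{e.loss}) is the computation of CEL, carried out on $A'$. Put $\bH(t)=\int_{S(t)}h\bk\,\dd C$ and $\bbe=\bI^{-1}\bH$, so that $\pi(\bs)=\bk(\bs)^\tr\bbe(s_d)$. The function $\bH^\tr\bI^{-1}\bH$ is absolutely continuous on $[\delta,1-\delta]$, and by B0 it vanishes at both endpoints. Integrating its derivative gives
\[
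0=\int_\delta^{1-\delta}\big(2\bbe^\tr\bH'-\bbe^\tr\bI'\bbe\big)\,\dd t=\int_{A'}(\pi^2-2\pi h)\,\dd C.
\]
Hence $\int_{A'}(h-\pi)^2\,\dd C=\|h\|_2^2$, and (\ref{e.loss}) follows because $h=0$ outside $A$.

For the final assertion, take $d=2$, logistic location margins, and
\[
c_\lambda(\bu)=1+\lambda xy,\qquad x=2u_1-1,\quad y=2u_2-1,\quad |\lambda|<1,
\]
with $\lambda_0=0$. Sample means and inversion of Kendall's tau give estimators that satisfy A1. Assumptions A2--A4 and A6 hold by smoothness. Here $q_\theta(u)=-u(1-u)$, and at the parameter $\lambda$ the components of $c_\lambda\bk$ are
\[
1+\lambda xy,\qquad x+\tfrac{\lambda}{2}y(3x^2-1),\qquad y+\tfrac{\lambda}{2}x(3y^2-1),\qquad xy.
\]
These polynomials are linearly independent, which gives A5. At $\lambda_0$ we have $\bk=(1,x,y,xy)^\tr$.

Let $P_1$ and $P_2$ be the Legendre polynomials of degrees one and two, moved affinely to $[\delta,1-\delta]$ and set to zero elsewhere. Put $h(\bu)=P_1(u_1)P_2(u_2)$. The functions $1+h/\sqrt n$ are copula densities, and they satisfy B0 because $P_2$ is orthogonal to the affine functions. Let $\Pi_t$ be the orthogonal projection onto the affine functions in $L^2[t,1-\delta/2]$. Then
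\[
\pi(s,t)=(\Pi_\delta P_1)(s)\,(\Pi_tP_2)(t).
\]
The first factor is a nonzero affine function, since $\int vP_1(v)\,\dd v>0$. With $L=1-\delta/2-t$, the second factor equals
\[
\frac1L\int_t^{1-\delta}\Big(4-\frac{6(v-t)}{L}\Big)P_2(v)\,\dd v.
\]
This is positive for $t$ just below $1-\delta$, because $P_2(1-\delta)=1$. Thus $\pi\ne0$ on a subset of $A'\setminus A$ of positive measure. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Aistleitner and Dick(2015)]{ad}
Aistleitner, C. and Dick, J. (2015). Functions of bounded variation, signed measures, and a general Koksma--Hlawka inequality. \emph{Acta Arith.}, 167:143--171.

\bibitem[Alili and Wu(2009)]{alili}
Alili, L. and Wu, C.-T. (2009). Further results on some singular linear stochastic differential equations. \emph{Stochastic Process. Appl.}, 119:1386--1399.

\bibitem[Can et~al.(2015)]{cekl}
Can, S.~U., Einmahl, J.~H.~J., Khmaladze, E.~V., and Laeven, R.~J.~A. (2015). Asymptotically distribution-free goodness-of-fit testing for tail copulas. \emph{Ann. Statist.}, 43:878--902.

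\bibitem[Can, Einmahl and Laeven(2020)]{cel}
Can, S.~U., Einmahl, J.~H.~J., and Laeven, R.~J.~A. (2020). Goodness-of-fit testing for copulas: A distribution-free approach. \emph{Bernoulli}, 26:3163--3190. arXiv:1710.11504.

\bibitem[Durbin(1973)]{durbin}
Durbin, J. (1973). Weak convergence of the sample distribution function when parameters are estimated. \emph{Ann. Statist.}, 1:279--290.

\bibitem[Genest et~al.(2009)]{genest}
Genest, C., R\'emillard, B., and Beaudoin, D. (2009). Goodness-of-fit tests for copulas: A review and a power study. \emph{Insurance Math. Econom.}, 44:199--213.

\bibitem[G\"otz(2002)]{gotz}
G\"otz, M. (2002). Discrepancy and the error in integration. \emph{Monatsh. Math.}, 136:99--121.

\bibitem[Khmaladze(1981)]{khm81}
Khmaladze, E.~V. (1981). Martingale approach in the theory of goodness-of-fit tests. \emph{Theory Probab. Appl.}, 26:240--257.

\bibitem[Khmaladze(1993)]{khm93}
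Khmaladze, E.~V. (1993). Goodness of fit problem and scanning innovation martingales. \emph{Ann. Statist.}, 21:798--829.

\bibitem[Khmaladze and Koul(2004)]{kk}
Khmaladze, E.~V. and Koul, H.~L. (2004). Martingale transforms goodness-of-fit tests in regression models. \emph{Ann. Statist.}, 32:995--1034.

\bibitem[L\^e(2026)]{le}
L\^e, H.~V. (2026). Estimating conditional expectation. arXiv:2608.09561.

\bibitem[Neuhaus(1971)]{neuhaus}
Neuhaus, G. (1971). On weak convergence of stochastic processes with multidimensional time parameter. \emph{Ann. Math. Statist.}, 42:1285--1295.

\bibitem[Radulovi\'c et~al.(2017)]{rwz}
Radulovi\'c, D., Wegkamp, M., and Zhao, Y. (2017). Weak convergence of empirical copula processes indexed by functions. \emph{Bernoulli}, 23:3346--3384.

\bibitem[Sklar(1959)]{sklar}
Sklar, A. (1959). Fonctions de r\'epartition \`a $n$ dimensions et leurs marges. \emph{Publ. Inst. Statist. Univ. Paris}, 8:229--231.

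\bibitem[Stute et~al.(1998)]{stz}
Stute, W., Thies, S., and Zhu, L.-X. (1998). Model checks for regression: An innovation process approach. \emph{Ann. Statist.}, 26:1916--1934.

\bibitem[van~der Vaart and Wellner(1996)]{vw}
van~der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

\end{thebibliography}
\end{document}
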